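\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\fpdim}{fpd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\udim}{\operatorname{\underline{dim}}}

\begin{document}

\title{Frobenius-Perron trichotomy for path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Gao, Wicks, Zhang, Zhang
and Zhu that the derived category of a finite quiver has
Frobenius-Perron dimension $0$, $1$ or $\infty$ according as the quiver
is of finite, tame or wild representation type.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
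\label{xxsec0}

Spectral radii and quadratic forms are two classical ways of measuring
the size of a quiver. Chen-Gao-Wicks-Zhang-Zhang-Zhu \cite{CG1} used
spectral radii to attach a number, the Frobenius-Perron dimension, to a
triangulated category, and they proved that it detects the
representation type of a path algebra. In this paper that number is
computed directly from the Tits form, by one eigenvector calculation and
one dimension count.

We work over an algebraically closed field $\Bbbk$ of arbitrary
characteristic.

\subsection{Definitions}
\label{xxsec0.1}
The following notions are taken from \cite[Section 2]{CG1}. A
{\it brick} is an object whose endomorphism algebra is $\Bbbk$. Let
${\mathcal T}$ be a $\Hom$-finite triangulated category. A nonempty set
$\phi=\{X_1,\dots,X_n\}$ of objects of ${\mathcal T}$ is {\it atomic} if
$$\dim\Hom_{\mathcal T}(X_i,X_j)=\delta_{ij}
\quad\text{and}\quad
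\Hom_{\mathcal T}(X_i,X_i[-m])=0$$
for all $i,j$ and all $m>0$. Its {\it adjacency matrix} $A(\phi)$ has
entries
$$a_{ij}:=\dim\Hom_{\mathcal T}(X_i,X_j[1]).$$
The {\it Frobenius-Perron dimension} $\fpdim{\mathcal T}$ is the
supremum of the spectral radii $\rho(A(\phi))$ over all atomic sets
$\phi$. The supremum over one-element atomic sets is written
$\fpdim^1{\mathcal T}$.

\subsection{Tame vs wild}
\label{xxsec0.2}
Our goal is a new proof of the following result.

\begin{theorem}\cite[Theorem 0.3]{CG1}
\label{xxthm0.1}
For a finite quiver $Q$, write ${\mathcal Q}$ for the bounded derived
category of the category of finite dimensional left $\Bbbk Q$-modules.
\begin{enumerate}
\item[(1)]
$\fpdim{\mathcal Q}=0$ exactly when $\Bbbk Q$ has finite representation
type.
\item[(2)]
$\fpdim{\mathcal Q}=1$ exactly when $\Bbbk Q$ is tame.
\item[(3)]
$\fpdim{\mathcal Q}=\infty$ exactly when $\Bbbk Q$ is wild.
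\end{enumerate}
\end{theorem}

The representation type of $\Bbbk Q$ is determined by the Tits form $q$
of $Q$, by the classical theorems of Gabriel, Nazarova and
Donovan-Freislich [Theorem \ref{xxthm1.2}]. As in \cite{CG1}, these
theorems are quoted. What has to be proved is the next statement, and
its proof uses no classification of graphs or of modules.

\begin{theorem}
\label{xxthm0.2}
For every finite quiver $Q$,
$$\fpdim{\mathcal Q}=\fpdim^1{\mathcal Q}=
\begin{cases}
0 & \text{if $q$ is positive definite},\\
1 & \text{if $q$ is positive semidefinite but not definite},\\
\infty & \text{if $q$ takes a negative value}.
\end{cases}$$
\end{theorem}

The upper bounds come from evaluating $q$ on a Perron eigenvector
[Proposition \ref{xxpro3.1}]. Both lower bounds come from a single
observation: for $c\geq 0$, a smallest nonzero dimension vector $d$ with
$q(d)\leq -c\sum_i d_i$ is the dimension vector of a brick
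[Proposition \ref{xxpro2.2}]. The tame case needs $c=0$, and the wild
case needs $c\to\infty$.

\subsection{Earlier work}
\label{xxsec0.3}
The proof in \cite[Section 7]{CG1} has a separate method for each type.
Dynkin quivers are handled by Auslander-Reiten quivers and reflection
functors. Euclidean quivers are handled by derived equivalences with
weighted projective lines and by computations in tubes, carried out in
\cite{CG2}. Wild quivers are handled by strict wildness and an embedding
theorem from \cite{Bo}.

The closest later work is due to Miyamoto \cite{Mi}. The eigenvector
calculation in Proposition \ref{xxpro3.1} appears in
\cite[Lemma 3.16]{Mi}, where it is applied to certain algebras of global
dimension at most two. The lower bounds given there rest on homogeneous
tubes in the tame case \cite[Proposition 3.13]{Mi} and on strict
wildness in the wild case \cite[Proposition 3.18]{Mi}. Bricks with
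negative Tits form were also constructed by Bongartz
\cite[Lemma 4]{Bo}, case by case, from cycles and from preprojective
modules over Euclidean subtrees. Proposition \ref{xxpro2.2} takes the
place of all these inputs.

The tools behind that proposition are old. Lemma \ref{xxlem2.1} is the
elementary part of Schofield's study of general subrepresentations
\cite[Section 3]{Sc}. Deducing the existence of a brick from the
inequalities \eqref{E2.2.1} goes back to Kac's work on the fundamental
region \cite{Ka}, and our kernel-and-image argument is a form of the
proof that stable representations are bricks, see \cite[Section 6]{Sc}
and \cite{Kin}. The reduction from complexes to modules is the one used
in \cite[Theorem 3.5]{CG1}. The contribution here is the minimal choice
of $d$, which gives both lower bounds at once, and the resulting short
proof of the whole theorem. All of these auxiliary steps are proved
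below.

\subsection{Conventions}
\label{xxsec0.4}
\begin{enumerate}
\item[(1)]
$Q$ is a finite quiver with vertex set $Q_0\neq\emptyset$ and arrows
$a\colon s(a)\to t(a)$. It may be disconnected and may have loops,
multiple arrows and oriented cycles.
\item[(2)]
${\mathfrak A}$ is the category of finite dimensional left
$\Bbbk Q$-modules, viewed as representations $M=(M_i,M_a)$ of $Q$. Thus
${\mathcal Q}=D^b({\mathfrak A})$.
\item[(3)]
$\udim M:=(\dim M_i)_i\in{\mathbb N}^{Q_0}$, where $0\in{\mathbb N}$.
For $d\in{\mathbb N}^{Q_0}$ we put $|d|:=\sum_i d_i$.
\item[(4)]
Representation type refers to finite dimensional modules, and tame type
excludes finite type.
\end{enumerate}

\bigskip

Section 1 recalls standard facts on quivers. Section 2 produces bricks
with many self-extensions. Section 3 contains the upper bounds and the
proofs of Theorems \ref{xxthm0.1} and \ref{xxthm0.2}.

\section{Preliminaries}
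\label{xxsec1}

\subsection{The Euler form}
\label{xxsec1.1}
The {\it Euler form} and the {\it Tits form} on ${\mathbb R}^{Q_0}$ are
$$\langle x,y\rangle:=\sum_{i}x_iy_i-\sum_{a}x_{s(a)}y_{t(a)},
\qquad q(x):=\langle x,x\rangle.$$
We write $\Ext^n(M,N)$ for $\Hom_{\mathcal Q}(M,N[n])$. This is the
Yoneda $\Ext$-group in ${\mathfrak A}$, and it is zero for $n<0$. The
next lemma is standard, see \cite{Ri}, \cite{Cr} and
\cite[Section 2.5]{Ke}. We include a proof because ${\mathfrak A}$ need
not have enough projectives when $Q$ has an oriented cycle.

\begin{lemma}
\label{xxlem1.1}
Let $M,N\in{\mathfrak A}$.
\begin{enumerate}
\item[(1)]
$\dim\Hom(M,N)-\dim\Ext^1(M,N)=\langle\udim M,\udim N\rangle$.
\item[(2)]
$\Ext^n(M,N)=0$ for $n\geq 2$.
\item[(3)]
Every $X\in{\mathcal Q}$ is isomorphic to $\bigoplus_j H^j(X)[-j]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the linear map
$$\partial\colon\bigoplus_i\Hom_\Bbbk(M_i,N_i)\longrightarrow
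\bigoplus_a\Hom_\Bbbk(M_{s(a)},N_{t(a)}),\qquad
\partial(f)_a=N_af_{s(a)}-f_{t(a)}M_a.$$
Its kernel is $\Hom(M,N)$. An extension of $M$ by $N$ is given by
matrices
$\left(\begin{smallmatrix}N_a&\xi_a\\0&M_a\end{smallmatrix}\right)$ on
the spaces $N_i\oplus M_i$, and a change of the vector space splittings
changes $(\xi_a)$ by an element of the image of $\partial$. So the
cokernel is $\Ext^1(M,N)$, naturally in $N$. Now count dimensions.

(2) By this description, $\Ext^1(M,-)$ preserves surjections. A class in
$\Ext^2(M,N)$ is the splice of an exact sequence $0\to N\to E\to L\to 0$
with a class in $\Ext^1(M,L)$. The latter lifts to $\Ext^1(M,E)$, so the
splice is zero. Every class of higher degree is a Yoneda product with a
factor of degree two.

(3) Induct on the number of nonzero cohomology modules, and let $H^n(X)$
be the top one. In the triangle
$\tau_{<n}X\to X\to H^n(X)[-n]\to(\tau_{<n}X)[1]$, the last map has
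components in the groups $\Ext^{n+1-j}(H^n(X),H^j(X))$ with $j<n$. These
vanish by (2), so the triangle splits.
\end{proof}

\subsection{Classical results}
\label{xxsec1.2}
We quote one theorem of representation theory. It is used only to pass
from Theorem \ref{xxthm0.2} to Theorem \ref{xxthm0.1}.

\begin{theorem}\cite{Ga, Na, DoF}
\label{xxthm1.2}
The algebra $\Bbbk Q$ has finite type if and only if $q$ is positive
definite, is tame if and only if $q$ is positive semidefinite but not
definite, and is wild if and only if $q$ takes a negative value.
\end{theorem}

For connected $Q$ this is often stated in terms of Dynkin and Euclidean
diagrams, a single loop counting as $\widetilde A_0$. See \cite{Kir} for
a textbook account and \cite[Section 4]{Cr} for the translation to $q$.
The disconnected case follows, since each indecomposable module lives on
one component and $q$ is the orthogonal sum of the forms of the
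components.

We also use the weak Perron-Frobenius theorem \cite[Theorem 8.3.1]{HJ}:
a square matrix $A$ with nonnegative real entries has an eigenvector
with nonnegative entries for the eigenvalue $\rho(A)$.

\section{Bricks with self-extensions}
\label{xxsec2}

For $d\in{\mathbb N}^{Q_0}$, the representations of $Q$ on the spaces
$\Bbbk^{d_i}$ form the affine space
$$R(d):=\bigoplus_a\Hom_\Bbbk(\Bbbk^{d_{s(a)}},\Bbbk^{d_{t(a)}}).$$

\begin{lemma}
\label{xxlem2.1}
Let $d=e+e'$ with $e,e'\in{\mathbb N}^{Q_0}$ and
$\langle e,e'\rangle<0$. Then the $M\in R(d)$ having a submodule of
dimension vector $e$ lie in a proper closed subset of $R(d)$.
\end{lemma}

\begin{proof}
The product of Grassmannians $G:=\prod_i\Gr(e_i,\Bbbk^{d_i})$ has
dimension $\sum_ie_ie'_i$. Let $Z\subseteq G\times R(d)$ be the closed
set of pairs $(U,M)$ such that $U$ is a submodule of $M$. For fixed $U$,
the condition on $M$ is that all the induced maps
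$U_{s(a)}\to\Bbbk^{d_{t(a)}}/U_{t(a)}$ vanish. This defines a linear
subspace of $R(d)$ of codimension $\sum_ae_{s(a)}e'_{t(a)}$. Hence
$$\dim Z\leq\dim R(d)+\langle e,e'\rangle<\dim R(d),$$
and the image of $Z$ in $R(d)$ is not dense.
\end{proof}

\begin{proposition}
\label{xxpro2.2}
Let $c\in{\mathbb N}$. Suppose that $q(d)\leq -c|d|$ for some nonzero
$d\in{\mathbb N}^{Q_0}$. Then there is a brick $M\in{\mathfrak A}$ with
$\dim\Ext^1(M,M)\geq c+1$. As a consequence,
$\fpdim^1{\mathcal Q}\geq c+1$.
\end{proposition}

\begin{proof}
Choose such a $d$ with $|d|$ minimal. If $d=e+e'$ with
$e,e'\in{\mathbb N}^{Q_0}$ both nonzero, then $q(e)>-c|e|$ and
$q(e')>-c|e'|$, so
\begin{equation}
\label{E2.2.1}\tag{E2.2.1}
\langle e,e'\rangle+\langle e',e\rangle=q(d)-q(e)-q(e')<0.
\end{equation}
The space $R(d)$ is irreducible and $d$ has only finitely many
decompositions. So Lemma \ref{xxlem2.1} provides an $M\in R(d)$ such
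that
\begin{equation}
\label{E2.2.2}\tag{E2.2.2}
\langle\udim U,\,d-\udim U\rangle\geq 0
\quad\text{for every submodule } U\subseteq M.
\end{equation}

Let $f$ be an endomorphism of $M$ and let $\lambda\in\Bbbk$ be an
eigenvalue of $f$. Let $e$ and $e'$ be the dimension vectors of the
kernel and the image of $f-\lambda$. Then $e+e'=d$ and $e\neq 0$. The
kernel and the image are both submodules of $M$, so \eqref{E2.2.2} gives
$\langle e,e'\rangle\geq 0$ and $\langle e',e\rangle\geq 0$. By
\eqref{E2.2.1} this forces $e'=0$, that is, $f=\lambda$. Thus $M$ is a
brick, and by Lemma \ref{xxlem1.1}(1),
$$\dim\Ext^1(M,M)=1-q(d)\geq 1+c|d|\geq 1+c.$$
Finally, $\{M\}$ is an atomic set in ${\mathcal Q}$ whose adjacency
matrix has the single entry $\dim\Ext^1(M,M)$.
\end{proof}

\section{Representation types}
\label{xxsec3}

\subsection{Upper bounds}
\label{xxsec3.1}

\begin{proposition}
\label{xxpro3.1}
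\begin{enumerate}
\item[(1)]
If $q$ is positive semidefinite, then $\fpdim{\mathcal Q}\leq 1$.
\item[(2)]
If $q$ is positive definite, then $\fpdim{\mathcal Q}=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\phi=\{X_1,\dots,X_n\}$ be an atomic set and let $A=A(\phi)$.
Bricks are indecomposable, so by Lemma \ref{xxlem1.1}(3) we can write
$X_i=M_i[m_i]$ with $0\neq M_i\in{\mathfrak A}$. Order $\phi$ so that
$m_1\leq\dots\leq m_n$. By Lemma \ref{xxlem1.1}(2), the entry
$a_{ij}=\dim\Ext^{m_j-m_i+1}(M_i,M_j)$ is zero when $m_j>m_i$. So $A$ is
block triangular, with one diagonal block for each shift, and $\rho(A)$
is the spectral radius of one of these blocks. We may therefore assume
that all the $m_i$ are equal. Lemma \ref{xxlem1.1}(1) then reads
$$\langle\udim M_i,\udim M_j\rangle=\delta_{ij}-a_{ij}.$$
Choose $v\in{\mathbb R}_{\geq 0}^n$ with $Av=\rho(A)v$ and
$\sum_iv_i^2=1$. The vector $x:=\sum_iv_i\udim M_i$ is nonzero, and
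\begin{equation}
\label{E3.1.1}\tag{E3.1.1}
q(x)=\sum_{i,j}v_i(\delta_{ij}-a_{ij})v_j=1-\rho(A).
\end{equation}

(1) If $q$ is positive semidefinite, \eqref{E3.1.1} gives
$\rho(A)\leq 1$.

(2) If $q$ is positive definite, it gives $\rho(A)<1$, so the powers of
$A$ tend to zero. They have integer entries, so $A$ is nilpotent and
$\rho(A)=0$.
\end{proof}

\subsection{Proofs of Theorems \ref{xxthm0.1} and \ref{xxthm0.2}}
\label{xxsec3.2}

\begin{proof}[Proof of Theorem \ref{xxthm0.2}]
Note that $0\leq\fpdim^1{\mathcal Q}\leq\fpdim{\mathcal Q}$, and that
replacing the coordinates of a vector by their absolute values does not
increase $q$.

If $q$ is positive definite, apply Proposition \ref{xxpro3.1}(2).

Suppose that $q$ is positive semidefinite but not definite. Then
$\fpdim{\mathcal Q}\leq 1$ by Proposition \ref{xxpro3.1}(1). The integer
matrix of the form $\langle x,y\rangle+\langle y,x\rangle$ is singular,
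so $q$ vanishes at a nonzero integer vector. Taking absolute values
gives a nonzero $d\in{\mathbb N}^{Q_0}$ with $q(d)\leq 0$. Proposition
\ref{xxpro2.2} with $c=0$ gives $\fpdim^1{\mathcal Q}\geq 1$.

Suppose that $q$ takes a negative value. By continuity it does so at a
rational vector. Clearing denominators and taking absolute values gives
$d\in{\mathbb N}^{Q_0}$ with $q(d)\leq -1$. For any integer $c\geq 1$,
put $n:=c|d|$. Then
$$q(nd)\leq -n^2=-c\,|nd|,$$
so $\fpdim^1{\mathcal Q}\geq c+1$ by Proposition \ref{xxpro2.2}. Hence
$\fpdim^1{\mathcal Q}=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{xxthm0.1}]
Exactly one of the three conditions on $q$ in Theorem \ref{xxthm0.2}
holds, so each is equivalent to the corresponding value of
$\fpdim{\mathcal Q}$. By Theorem \ref{xxthm1.2}, they are also
equivalent to finite, tame and wild representation type respectively.
\end{proof}

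\end{document}
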